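# A counting proof that omniscience is optimal for three-party key agreement with simultaneous messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caillat-Grenier and Romashchenko proved that the omniscience protocol has optimal communication among simultaneous-message protocols for three-party secret key agreement, for inputs with a symmetric complexity profile. We give a short proof by direct counting. One family of hard inputs, defined by the polynomial $xy+yz+zx$, handles all profiles. The proof uses no eigenvalues, information inequalities or reductions between profiles. It also applies to protocols with private randomness.

## 1. Introduction

### The model

Let $C$ denote plain Kolmogorov complexity and $I$ the associated mutual information. Logarithms are binary. Fix integers $\alpha,\beta,\mu\ge0$ and put

$$k_1=\mu+\alpha+\beta,\qquad k_2=\mu+2\alpha+2\beta,\qquad k_3=\mu+3\alpha+2\beta .$$

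Let $n\ge k_1$ and $\delta\ge c_0\log n$, where $c_0$ is a sufficiently large absolute constant. (As in [CR, §3.1], logarithmic precision is the finest considered.) A triple $(X,Y,Z)$ of strings of length at most $n$ is **admissible** if, for $i=1,2,3$, any $i$ of the strings have joint complexity within $\delta$ of $k_i$.

Up to $O(\delta+\log n)$, the parameters are

$$\alpha=C(X\mid Y,Z),\qquad \beta=I(X:Y\mid Z),\qquad \mu=I(X:Y).$$

These quantities are nonnegative to logarithmic precision. So the parametrization covers all symmetric profiles, with $I(X:Y:Z)=\mu-\beta$ of either sign.

Alice, Bob and Charlie hold $X$, $Y$ and $Z$, and they see a public random string $r$. Each broadcasts one message computed from his or her input and $r$. The three messages form the transcript $t$. Each party then computes a key from his or her input, $t$ and $r$. As in [CR], the protocol has a description of $O(\log n)$ bits. We do not require its programs to halt on all inputs. A key $w$ is secret if $C(w\mid t,r)$ is close to $|w|$.

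### Known results

Romashchenko and Zimand [RZ], following work of Csiszár and Narayan [CN] in Shannon's setting, determined the optimal key length. Up to the error terms it is

$$K=\tfrac12\big(I(X:Y\mid Z)+I(X:Z\mid Y)+I(Y:Z\mid X)\big)+I(X:Y:Z)=\mu+\beta/2 .$$

Their *omniscience* protocol attains it with simultaneous messages of total length

$$C(X,Y,Z)-K=3\alpha+3\beta/2 .$$

The main theorem of Caillat-Grenier and Romashchenko [CR, Theorem 3] says that this total is optimal for simultaneous messages. To my knowledge, theirs is the only proof in the literature. It has four stages:

1. The two-party bound on key length from [RZ] shows that each message must carry information about the other two inputs.
2. The expander mixing lemma is converted into an inequality for Kolmogorov complexity.
3. A "tri-expander" of self-orthogonal directions is built and its spectrum is computed. This settles a special family of profiles.
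4. Three reductions reach the other profiles. They use Muchnik's theorem on conditional descriptions and a relativization lemma.

For two parties, communication lower bounds appear in [RZ, GR, CRZ].

### What is new

We prove the following statement from first principles.

**Theorem.** Fix $0<\varepsilon<1$. There is a constant $c$, depending only on $\varepsilon$ and on the constant in the protocol's description length, such that the following holds whenever $c\log n\le s\le\beta/2$. Suppose that on every admissible triple, with probability at least $1-\varepsilon$, all three parties output the same key $w$ and

$$C(w\mid t,r)\ge\mu+s. \tag{1}$$

Then, for some admissible triple and some $r$, **each** of the three messages has at least $\alpha+s-c\log n$ bits.

Taking $s=\beta/2-\sigma$ gives the theorem of [CR].

**Corollary.** Suppose that on every admissible triple, with probability at least $1-\varepsilon$, the parties agree on a key with $|w|\ge \mu+\beta/2-\sigma_1$ and $C(w\mid t,r)\ge|w|-\sigma_2$. Let $\sigma=\sigma_1+\sigma_2\ge0$, and assume $\beta/2\ge\sigma+c\log n$. Then the worst-case communication is at least

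$$3\alpha+3\beta/2-3\sigma-O(\log n).$$

In particular, for $\sigma=O(\delta+\log n)$ it is at least $C(X,Y,Z)-K-O(\delta)-O(\log n)$.

The condition on $\beta$ and the dependence on $\sigma$ are implicit in [CR], whose proof takes $\beta$ large and $\sigma$ logarithmic. The appendix shows that the statement is false if either is dropped.

The contribution is the proof, which occupies Section 2. It answers the request in the conclusion of [CR] for a direct proof without reductions between profiles. That conclusion also asks for an extension to private randomness, which Section 3 provides.

**Idea.** We give all of $\mu$ to the parties as a common prefix and make the remaining parts of the inputs essentially pairwise independent. Then any *fixed* message from Charlie lets Alice and Bob agree on a key satisfying (1) for only about a $2^{-s}$ fraction of their input pairs. Each pair has about $2^\alpha$ completions by an input of Charlie, and in effect a message serves only one of them. So Charlie needs about $2^{\alpha+s}$ different messages.

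The tools are classical. Counting common neighbours goes back to Kővári, Sós and Turán [KST], and it was applied to Kolmogorov complexity in [Mu, CRZ]. Our construction is a symmetric form of affine hashing [CW]. Comparing a protocol with its behaviour on independent inputs is the idea behind the converse of Tyagi and Watanabe [TW]. A common block also appears in one of the reductions of [CR].

## 2. Proof of the theorem

We use two facts about complexity. Fewer than $2^j$ objects have complexity below $j$. An element of an enumerable set can be described by a program that enumerates the set, together with the element's position in the enumeration.

A run of the protocol **succeeds** if all parties output the same key and this key satisfies (1). By taking $c$ large we may assume $\beta\ge3$.

### Step 1. The hard inputs

Put $a=2^\alpha$ and $q=2^{\alpha+\beta}$. Identify the field $F=\mathbb F_q$ with $\{0,1\}^{\alpha+\beta}$ in a computable way, and let $V$ consist of its first $a$ elements. Define

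$$H=\{(x,y,z)\in F^3:\ x,y,z\text{ are distinct and } xy+yz+zx\in V\}.$$

Choose $u\in\{0,1\}^\mu$ and $(x,y,z)\in H$ uniformly and independently. The inputs are the concatenations

$$X=ux,\qquad Y=uy,\qquad Z=uz .$$

**Lemma 1.**

- (a) Each pair $(x,y)$ extends to at most $a$ triples of $H$, and $aq^2/2\le|H|\le aq^2$.
- (b) If $z\ne z'$, then at most $2a^2$ pairs $(x,y)$ have both $(x,y,z)\in H$ and $(x,y,z')\in H$.
- (c) The triple $(X,Y,Z)$ is admissible with probability at least $1/2$.

*Proof.* (a) The field has characteristic 2. So for $x\ne y$ the map $z\mapsto(x+y)z+xy$ is a bijection, and it sends exactly $a$ elements into $V$. This gives the upper bounds. The map sends $x$ to $x^2$ and $y$ to $y^2$, so if $x^2,y^2\notin V$, all $a$ elements differ from $x$ and $y$. Squaring is a bijection and $a\le q/8$, so there are $(q-a)(q-a-1)\ge q^2/2$ such pairs.

(b) There are $a^2$ choices for the values $(x+y)z+xy$ and $(x+y)z'+xy$ in $V$. These values determine $x+y$ and $xy$, and hence $(x,y)$ up to order.

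(c) By (a), the number of outcomes $(u,x,y,z)$ is between $2^{k_3-1}$ and $2^{k_3}$. Consider any $i$ of the three inputs. Their joint value ranges over a set of size at most $2^{k_i}$ that is computable from $\alpha,\beta,\mu$. Its complexity is therefore at most $k_i+c_0\log n$.

By (a) and the symmetry of $H$, each joint value occurs in at most $2^{k_3-k_i}$ outcomes, namely $aq$, $a$ and $1$ for $i=1,2,3$. So each value has probability at most $2^{1-k_i}$, and the complexity is below $k_i-5$ with probability less than $1/16$. A union bound over the seven nonempty sets of inputs finishes the proof. ∎

### Step 2. A fixed message works for few pairs

Fix $r$, $u$ and a string $m$. For an arbitrary pair $(x,y)\in F^2$, run Alice on $ux$ and Bob on $uy$, using $m$ as Charlie's message. Let $S_m$ be the set of pairs for which Alice and Bob output the same key and this key satisfies (1).

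Put $k=\lfloor s-c_1\log n\rfloor$, where $c_1$ is a sufficiently large constant. We will choose $c$ after $c_1$, large enough that $k>0$.

**Lemma 2.** $|S_m|\le2^{-k}q^2$.

*Proof.* Partition the elements $x$ on which Alice sends a message into classes, according to that message. Fix a class $P$ and an element $y$. It suffices to show that $(x,y)\in S_m$ for at most $2^{-k}|P|$ elements $x\in P$.

The transcript $t$ and Bob's key $w$ are the same for all $x\in P$. We may assume that they are defined and satisfy (1), since otherwise there is nothing to count.

Let $j=\lfloor\log|P|\rfloor$. Call a key *popular* if Alice, given $t$, outputs it for at least $2^{j-k}$ elements of $P$. There are fewer than $2^{k+1}$ popular keys. Given $t$ and $r$, we can enumerate them by running Alice on all inputs $ux$ in parallel. For this we need the $\mu$ bits of $u$, and $O(\log n)$ bits for the protocol and the numbers $\alpha,\beta,\mu,j,k$. So every popular key $w'$ satisfies

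$$C(w'\mid t,r)\le\mu+k+O(\log n)<\mu+s,$$

by the choice of $c_1$. Hence $w$ is not popular, and Alice outputs it for fewer than $2^{j-k}\le2^{-k}|P|$ elements of $P$. ∎

### Step 3. Short messages work for few triples

Fix a constant integer $d$ with $2^d>48/(1-\varepsilon)$. Choose $c$ so large that $k\ge2d$ and $k-d\ge s-c\log n$. Note that $\beta\ge k\ge d$. Call a message **short** if it has fewer than $\alpha+k-d$ bits.

**Lemma 3.** For every $r$ and $u$, at most $8\cdot2^{-d}|H|$ triples of $H$ give a successful run in which Charlie's message is short.

*Proof.* For each short message $m$, cut the set of all $z$ on which Charlie sends $m$ into *groups* of size $b=2^{\beta-d}$, with at most one smaller group left over. There are at most $q/b=2^da$ full groups and at most $2^{k-d}a$ leftover groups. Since $k\ge2d$, there are at most $2\cdot2^{k-d}a$ groups in all.

The triples $(x,y,z)$ to be counted are of two kinds.

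*First kind: $(x,y,z')\in H$ for some other $z'$ in the group of $z$.* There are at most $qb$ choices of $(z,z')$. By Lemma 1(b), the number of these triples is at most

$$qb\cdot2a^2=2\cdot2^{-d}aq^2 .$$

*Second kind: there is no such $z'$.* Then the triple is determined by the group of $z$ and the pair $(x,y)$. The run succeeds, so this pair lies in $S_m$, where $m$ is the message of the group. By Lemma 2, the number of these triples is at most

$$2\cdot2^{k-d}a\cdot2^{-k}q^2=2\cdot2^{-d}aq^2 .$$

Add the two bounds and use $aq^2\le2|H|$. ∎

### Conclusion of the proof

Run the protocol on the random inputs of Step 1, with an independent random $r$. By Lemma 1(c), with probability at least $(1-\varepsilon)/2$ the inputs are admissible and the run succeeds.

Since $H$ is symmetric, Lemma 3 also holds for Alice and for Bob. So the probability that the run succeeds and some message is short is at most $24\cdot2^{-d}<(1-\varepsilon)/2$.

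Hence some successful run on admissible inputs has no short message. Each message in that run has at least $\alpha+k-d\ge\alpha+s-c\log n$ bits. ∎

## 3. Private randomness

The theorem and its corollary remain true if the parties also use private random strings $\rho_A,\rho_B,\rho_C$ of length polynomial in $n$. These strings are hidden from the eavesdropper, so condition (1) is unchanged.

The set $S_m$ now depends on $\rho_A$ and $\rho_B$. Repeat the proof of Lemma 2 with $(x,\rho_A)$ in place of $x$ and $(y,\rho_B)$ in place of $y$. The number $j$ still takes $O(\log n)$ bits to describe. We obtain that the average of $|S_m|$ over $\rho_A,\rho_B$ is at most $2^{-k}q^2$.

In Lemma 3, fix $\rho_C$ along with $r$ and $u$. The groups do not depend on $\rho_A,\rho_B$, and the bound for triples of the first kind is unchanged. The number of triples of the second kind is at most the sum of $|S_m|$ over the groups, so its average obeys the same bound as before. Thus Lemma 3 holds on average over the private strings, which is all that the conclusion uses.

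## Appendix. The hypotheses of the corollary are necessary

Nothing here is used in the proof of the theorem. Throughout the appendix we suppress terms $O(\delta+\log n)$.

**Proposition.** There are simultaneous-message protocols that, on every admissible triple and with probability $1-O(1/n)$, produce

1. a secret key of length $\mu$, using $\alpha+\beta$ bits of communication;
2. for any $0\le s\le\beta/2$, a secret key of length $\mu+s$, using $3\alpha+\beta+s$ bits.

If $\beta/2<\sigma+c\log n$, the first protocol already gives the key required in the corollary, with only $\alpha+\beta$ bits. For example, when $\beta=0$ an optimal key costs at most $\alpha$ bits rather than $3\alpha$. So the condition on $\beta$ is needed.

The second protocol, with $s=\beta/2-\sigma$, saves $\sigma$ bits over omniscience. So any slack allowed in the key, such as $\sigma=o(n)$, must also appear in the lower bound.

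*Proof.* We use the distributed compression theorem of Zimand and Bauwens, as stated in [RZ, §2.1]. It says that a fixed number of strings $x_1,\dots,x_\ell$ can be separately encoded, using $O(\log n)$ random bits, into *fingerprints* of prescribed lengths $n_i+O(\log n)$. A decoder holding a string $v$ recovers all the $x_i$ with probability $1-1/n$, provided that

$$\sum_{i\in J}n_i\ \ge\ C\big((x_i)_{i\in J}\mid v,(x_i)_{i\notin J}\big)\quad\text{for every nonempty }J.$$

The strings need not be distinct. We take the random bits from $r$, and we lengthen all fingerprints below by a suitable multiple of $\delta+\log n$. On admissible triples, $C(X\mid Y,Z)=\alpha$, $C(X\mid Y)=\alpha+\beta$ and $C(X,Y\mid Z)=2\alpha+\beta$, and symmetrically.

1. Alice sends an $(\alpha+\beta)$-bit fingerprint of $X$, from which the others recover $X$. The key $w$ is a further $\mu$-bit fingerprint of $X$. The two fingerprints determine $X$, so $C(w\mid t,r)\ge C(X)-|t|=\mu$.

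2. Alice sends a fingerprint of $\alpha+\beta-s$ bits. Bob and Charlie each send one of $\alpha+s$ bits. Bob and Charlie then recover all the inputs, so everyone knows $X$. The key $w$ is a further $(\mu+s)$-bit fingerprint of $X$. Together with Alice's message it determines $X$. In turn, $X$, $t$ and a further $(\beta-2s)$-bit fingerprint of $Y$ determine $Y$ and $Z$. Hence
$$C(w\mid t,r)\ge k_3-(3\alpha+\beta+s)-(\beta-2s)=\mu+s .$$
∎
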